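\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Extinction without higher order energy estimates]{Finite time
extinction for the damped Schr\"odinger equation without higher order
energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carles and Gallo that
sublinear damping brings solutions of the Schr\"odinger equation on a
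compact manifold to rest in finite time. The higher order estimates
are replaced by one triangle inequality, applied to the weak solution
itself. The same argument covers the dimensions $d=1,2,3$, and all
finite energy data in $H^s$ with $s>d/2$. The solution is constructed
by alternating two explicit flows, with no regularization of the
nonlinearity.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the damped Schr\"odinger equation
\begin{equation}\label{nls}
i\frac{\partial u}{\partial t}+\Delta u=-i\gamma\frac{u}{|u|^\alpha},
\quad t\in\R_+,\ x\in M\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
on a smooth compact Riemannian manifold $M$ of dimension $d$, without
boundary. Throughout, $\gamma>0$ and $0<\alpha\le1$. Carles and Gallo
\cite{CaGa11} proved that the solution vanishes after a finite time if
$d=1$ and $u_0\in H^1(M)$, or if $d=2,3$ and $u_0\in H^2(M)$. Our aim
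is a simpler proof of this result.
\smallbreak

The mechanism is visible on the ordinary differential equation
$\dot z=-\gamma z/|z|^\alpha$, whose flow
\begin{equation}\label{eq:flow}
\Phi_t(z)=\bigl(|z|^\alpha-\alpha\gamma t\bigr)_+^{1/\alpha}\frac{z}{|z|},
\qquad \Phi_t(0)=0,
\end{equation}
sends every point of $\C$ to the origin in finite time. For
\eqref{nls}, the mass $\int_M|u|^2$ decreases at the rate
$2\gamma\int_M|u|^{2-\alpha}$. This rate is small if $u$ is
concentrated on a small set, so the difficulty is to limit
concentration, uniformly in time.
\smallbreak

In \cite{CaGa11}, this is done by regularizing the nonlinearity and
differentiating the regularized equation, in space for an $H^1$ bound
and in time for an $H^2$ bound. These bounds pass to the limit, and are
inserted into two inequalities of Nash type. Carles and Ozawa
\cite{CaOz15} extended this method to equations with further
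nonlinearities. On open subsets of $\R^d$, B\'egout and D\'iaz
\cite{BeDi20,BeDi22,BeDi24} (see also \cite{Be20}) treated more general
equations by showing that the operator is maximal monotone. The theory
of nonlinear semigroups then supplies a solution with bounded time
derivative, from which $\Delta u$ is estimated, and
Gagliardo--Nirenberg inequalities finish the proof. Recently,
Brze\'zniak, Zhai and Zhu \cite{BZZ26} used Strichartz estimates to
reach $H^1$ data when $d=2$ and $\alpha<1/2$, in a stochastic setting.
\smallbreak

We limit concentration by another estimate. Write $S(t)=e^{it\Delta}$,
let $\|\cdot\|$ be the norm of $L^2(M)$ and $|M|$ the volume of $M$,
and set
\begin{equation*}
K=\gamma|M|^{\alpha/2}\|u_0\|^{1-\alpha}.
\end{equation*}
Over a time $h$, the damped and free evolutions differ by at most $Kh$.
Moreover, the damped evolution does not increase distances. The
triangle inequality then gives
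\begin{equation}\label{eq:key}
\|S(h)u(t)-u(t)\|\le\|S(h)u_0-u_0\|+2Kh,\qquad t,h\ge0.
\end{equation}
The size of the left hand side as $h\to0$ measures the smoothness of
$u(t)$, and no other information on regularity is needed.
\smallbreak

We use the notion of solution of \cite{CaGa11}, written so as to cover
all values of $\alpha$ at once. By convention, $0^0=1$.

\begin{definition}[Weak solution]\label{def:weak}
We call $u\in\mathcal C(\R_+;L^2(M))\cap L^\infty(\R_+;H^1(M))$ a weak
solution to \eqref{nls} if $u(0)=u_0$ and
$i\partial_tu+\Delta u=-i\gamma F$ in $\mathcal D'(\R_+^*\times M)$,
for some measurable $F$ with
\begin{equation}\label{eq:F}
F\overline u=|u|^{2-\alpha}\quad\text{and}\quad|F|\le|u|^{1-\alpha}
\quad\text{almost everywhere.}
\end{equation}
\end{definition}

Condition \eqref{eq:F} says that $F=u/|u|^\alpha$ where $u\ne0$. Where
$u=0$, it says that $F=0$ if $\alpha<1$, and that $|F|\le1$ if
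$\alpha=1$. To keep the note self-contained, we first reprove
\cite[Theorem~1.3]{CaGa11}.

\begin{theorem}\label{theo:cauchy}
For any $d\ge1$ and $u_0\in H^1(M)$, there is exactly one weak solution
to \eqref{nls}. It satisfies $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$ for all
$t\ge0$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{theo:vanish}
Assume that $d\le3$ and that $u_0\in H^1(M)\cap H^s(M)$ for some
$s>d/2$. Let $u$ be the weak solution to \eqref{nls}. There is $T>0$
such that $u(t)=0$ in $L^2(M)$ for every $t\ge T$.
\end{theorem}

The extinction theorem \cite[Theorem~1.6]{CaGa11} consists of the
cases $(d,s)=(1,1)$, $(2,2)$ and $(3,2)$. We do not know of an earlier
result covering $d/2<s<2$ for $d=2,3$ and all $\alpha$. The $H^2$ bound
of \cite[Theorem~1.5]{CaGa11} is not a step in our proof, but it
follows from \eqref{eq:key}, in every dimension.

\begin{corollary}\label{cor:persist}
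If $d\ge1$ and $u_0\in H^2(M)$, then for all $t\ge0$ the weak solution
satisfies $u(t)\in H^2(M)$ and $\|\Delta u(t)\|\le\|\Delta u_0\|+2K$.
\end{corollary}

\begin{remark}[Comparison of the proofs]
The equation is never regularized or differentiated, and the theory of
maximal monotone operators is not used. The only energy identity is
the one in $L^2$. The proof of extinction does not depend on how the
solution was constructed, and it distinguishes neither $d=1$ from
$d=2,3$, nor $\alpha=1$ from $\alpha<1$. We do not treat the additional
power nonlinearity of \cite[Corollary~1.8]{CaGa11}, nor the endpoint
$(d,s)=(2,1)$ considered in \cite{BZZ26}.
\end{remark}

\begin{remark}[Origin of the ingredients]
The $L^2$ contraction and the final differential inequality for the
mass come from \cite{CaGa11}, and the factorization in
Lemma~\ref{lem:mono} from \cite{CaOz15}. Comparing a solution with its
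time translates is classical for contraction semigroups
\cite{Ko67,Br73}, as is sorting data by the size of $\|u(h)-u_0\|$
\cite{Cr73,DBr73}. Trading time regularity for space regularity in
Schr\"odinger equations is an idea of Kato \cite{Ka87}, used in
\cite{CaGa11}; one may view \eqref{eq:key} as a finite difference form
of it. Formula \eqref{eq:sob} below is standard in approximation theory
\cite{BuBe67}. The scheme of Section~\ref{sec:exist} is the
Lie--Trotter splitting. Splitting is used numerically for damped
Schr\"odinger equations in \cite{BaJa03}, and with the flow
\eqref{eq:flow} in \cite{BCE20}. Our contribution is the observation
that \eqref{eq:key} suffices for extinction, and the short proof which
results.
\end{remark}

\section{Existence}
\label{sec:exist}

We first record a few elementary facts, and then construct a solution.
The later sections rely on \S\ref{sec:prelim}, but not on the
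construction.

\subsection{Preliminaries}
\label{sec:prelim}

We use the following textbook results (see e.g.\
\cite[Chapters~4 and~5]{Ta11}). The space $L^2(M)$ has an orthonormal
basis of smooth functions $e_k$ such that $-\Delta e_k=\lambda_ke_k$ and
$0\le\lambda_k\to\infty$. If $\phi=\sum\phi_ke_k$, the norm of $H^r(M)$
may be taken to be
\begin{equation*}
\|\phi\|_{H^r}^2=\sum_k(1+\lambda_k)^r|\phi_k|^2,\qquad r\ge0,
\end{equation*}
which equals $\|\phi\|^2+\|\nabla\phi\|^2$ for $r=1$. Closed balls of
$H^1(M)$ are compact in $L^2(M)$, and
$H^\sigma(M)\hookrightarrow L^\infty(M)$ for $\sigma>d/2$. Since $S(t)$
multiplies $\phi_k$ by $e^{-it\lambda_k}$, it is an isometry of each
$H^r(M)$.
\smallbreak

Let $u\in\mathcal C(\R_+;L^2(M))$ and $F$ satisfy \eqref{eq:F}. By
H\"older's inequality,
\begin{equation}\label{eq:holder}
\|F(t)\|\le\bigl\||u(t)|^{1-\alpha}\bigr\|
\le|M|^{\alpha/2}\|u(t)\|^{1-\alpha}.
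\end{equation}
The equation and the initial condition in Definition~\ref{def:weak} are
then equivalent to Duhamel's formula
\begin{equation}\label{eq:duhamel}
S(-t)u(t)=u_0-\gamma\int_0^tS(-\tau)F(\tau)\,d\tau,\qquad t\ge0.
\end{equation}
Indeed, testing the equation against $\chi(t)\overline{e_k(x)}$ gives
$\dot u_k=-i\lambda_ku_k-\gamma F_k$, which integrates to the $k$-th
component of \eqref{eq:duhamel}. Conversely, these scalar equations
can be summed, because the expansions of $u$ and $F$ converge in
$L^2((0,T)\times M)$ for every $T$.

\begin{lemma}\label{lem:mono}
Suppose that $a_j,z_j\in\C$ satisfy
$a_j\overline{z_j}=|z_j|^{2-\alpha}$ and $|a_j|\le|z_j|^{1-\alpha}$ for
$j=1,2$. Then $\RE\bigl((a_1-a_2)\overline{(z_1-z_2)}\bigr)\ge0$.
\end{lemma}

\begin{proof}
Expand the product and bound the two cross terms by their moduli. This
gives the lower bound
$\bigl(|z_1|^{1-\alpha}-|z_2|^{1-\alpha}\bigr)\bigl(|z_1|-|z_2|\bigr)\ge0$.
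\end{proof}

\subsection{Construction of approximate solutions}
\label{sec:sequence}

Set $f(z)=z/|z|^\alpha$ for $z\ne0$, and $f(0)=0$. The curve
$t\mapsto\Phi_t(z)$ in \eqref{eq:flow} is Lipschitz, and solves
$\dot z=-\gamma f(z)$ except possibly at one instant. By
Lemma~\ref{lem:mono}, the distance between two such curves is
non-increasing. So $\Phi_t$ is $1$-Lipschitz on $\C$ and fixes $0$,
whence
\begin{equation}\label{eq:compo}
\|\Phi_t\circ\phi\|\le\|\phi\|,\qquad
\|\Phi_t\circ\phi\|_{H^1}\le\|\phi\|_{H^1},\qquad\phi\in H^1(M).
\end{equation}
For smooth $\phi$, the second inequality holds because
$\Phi_t\circ\phi$ is Lipschitz, with directional derivatives bounded
in modulus by those of $\phi$. It extends to $H^1(M)$ by density, since
$\phi\mapsto\Phi_t\circ\phi$ is continuous on $L^2(M)$, where the $H^1$
norm is lower semicontinuous.
\smallbreak

Given $\delta>0$, we alternate the two flows. Let $u^\delta(0)=u_0$
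and, for $n=0,1,\dots$,
\begin{align*}
u^\delta(n\delta+\tau)&=\Phi_\tau\circ u^\delta(n\delta),
\qquad0\le\tau<\delta,\\
u^\delta(n\delta+\delta)&=S(\delta)\bigl(\Phi_\delta\circ u^\delta(n\delta)\bigr).
\end{align*}
Put $F^\delta=f(u^\delta)$. By \eqref{eq:compo} and H\"older's
inequality as in \eqref{eq:holder}, for all $t\ge0$,
\begin{equation}\label{eq:bounds}
\|u^\delta(t)\|\le\|u_0\|,\qquad
\|u^\delta(t)\|_{H^1}\le\|u_0\|_{H^1},\qquad
\gamma\|F^\delta(t)\|\le K.
\end{equation}
Write $t_\delta=\delta\lfloor t/\delta\rfloor$. The function
$w^\delta(t)=S(-t_\delta)u^\delta(t)$ has no jump at the times
$n\delta$, and between these times
$\partial_tu^\delta=-\gamma F^\delta$. Therefore
\begin{equation}\label{eq:duhameldel}
w^\delta(t)=u_0-\gamma\int_0^tS(-\tau_\delta)F^\delta(\tau)\,d\tau.
\end{equation}

\subsection{Passage to the limit}
\label{sec:conv}

By \eqref{eq:bounds} and \eqref{eq:duhameldel}, the maps
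$w^\delta:\R_+\to L^2(M)$ are $K$-Lipschitz, with values in the compact
set $\{\|\phi\|_{H^1}\le\|u_0\|_{H^1}\}$. The Arzel\`a--Ascoli theorem
and weak compactness provide a sequence $\delta\to0$ along which, for
every $T>0$,
\begin{equation*}
w^\delta\to w\ \text{ in }\mathcal C([0,T];L^2(M)),\qquad
F^\delta\rightharpoonup F\ \text{ in }L^2((0,T)\times M).
\end{equation*}
Let $u(t)=S(t)w(t)$. Then $u\in\mathcal C(\R_+;L^2(M))$ and
$\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$. As
$e^{i\lambda_k\tau_\delta}\to e^{i\lambda_k\tau}$ uniformly in $\tau$,
each component of \eqref{eq:duhameldel} passes to the limit, and we get
\eqref{eq:duhamel}.

It remains to check \eqref{eq:F}. For each $t$,
$u^\delta(t)=S(t_\delta)w^\delta(t)\to u(t)$ in $L^2(M)$. By dominated
convergence, $u^\delta\to u$ in $L^2((0,T)\times M)$, and hence
$|u^\delta|^{1-\alpha}\to|u|^{1-\alpha}$ in the same space. For any
$\psi\in L^\infty((0,T)\times M)$, we may thus pass to the limit in
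\begin{equation*}
\iint F^\delta\,\overline{u^\delta}\,\psi
=\iint|u^\delta|^{1-\alpha}|u^\delta|\,\psi,\qquad
\Bigl|\iint F^\delta\psi\Bigr|\le\iint|u^\delta|^{1-\alpha}|\psi|.
\end{equation*}
Since $\psi$ and $T$ are arbitrary, \eqref{eq:F} follows. This proves
the existence and the bound in Theorem~\ref{theo:cauchy}.

\section{Uniqueness}
\label{sec:unique}

The next proposition completes the proof of Theorem~\ref{theo:cauchy}.

\begin{proposition}\label{prop:mass}
If $u$ and $v$ are weak solutions, with possibly different data, then
$t\mapsto\|u(t)-v(t)\|$ is non-increasing. Moreover,
$t\mapsto\|u(t)\|^2$ is locally Lipschitz, and for almost every $t$,
\begin{equation}\label{eq:mass}
\frac{d}{dt}\|u(t)\|^2=-2\gamma\int_M|u(t)|^{2-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ and $G$ be the damping terms of $u$ and $v$. By
\eqref{eq:duhamel}, $S(-t)(u-v)(t)$ is an indefinite integral of the
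bounded $L^2(M)$-valued function $-\gamma S(-t)(F-G)(t)$. As $S(-t)$ is
unitary, $\|u-v\|^2$ is locally Lipschitz, and almost everywhere
\begin{equation*}
\frac{d}{dt}\|u-v\|^2=-2\gamma\RE\int_M(F-G)\overline{(u-v)}\le0,
\end{equation*}
by Lemma~\ref{lem:mono}. The choice $v=G=0$ gives \eqref{eq:mass}.
\end{proof}

\section{Finite time extinction: proof of Theorem~\ref{theo:vanish}}
\label{sec:vanish}

We begin with the estimate announced in the introduction.

\begin{proposition}\label{prop:key}
In any dimension, every weak solution satisfies \eqref{eq:key}.
\end{proposition}

\begin{proof}
Since $\|u(t)\|\le\|u_0\|$, \eqref{eq:holder} gives
$\gamma\|F(t)\|\le K$ for almost every $t$. By \eqref{eq:duhamel},
\begin{equation*}
\|u(t+h)-S(h)u(t)\|\le Kh,\qquad t,h\ge0.
\end{equation*}
We use this at time $t$, then Proposition~\ref{prop:mass} for the
solutions $u(\cdot+h)$ and $u$, and then the same bound at time $0$:
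\begin{align*}
\|S(h)u(t)-u(t)\|&\le\|u(t+h)-u(t)\|+Kh\\
&\le\|u(h)-u_0\|+Kh\\
&\le\|S(h)u_0-u_0\|+2Kh.\qedhere
\end{align*}
\end{proof}

A function which moves slowly under $S(h)$ cannot be concentrated:

\begin{lemma}\label{lem:sup}
Let $d/2<\sigma<s\le2$ and $\theta=1-\sigma/s$. Suppose that
$\phi\in L^2(M)$ satisfies $\|\phi\|\le L$, and
$\|S(h)\phi-\phi\|\le Lh^{s/2}$ for all $h>0$. Then
\begin{equation*}
\|\phi\|_{L^\infty}\le CL^{1-\theta}\|\phi\|^\theta,
\qquad C=C(M,s,\sigma).
\end{equation*}
\end{lemma}

\begin{proof}
As $0<\sigma<2$, the constant
$c_\sigma=\int_0^\infty|e^{-ih}-1|^2h^{-1-\sigma}dh$ is finite and
positive. Parseval's identity and the change of variable
$h\mapsto\lambda_kh$ give
\begin{equation}\label{eq:sob}
c_\sigma\sum_k\lambda_k^\sigma|\phi_k|^2
=\int_0^\infty\|S(h)\phi-\phi\|^2\frac{dh}{h^{1+\sigma}}.
\end{equation}
We may assume $\phi\ne0$. Let $r=(\|\phi\|/L)^{2/s}$, and bound
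$\|S(h)\phi-\phi\|$ by $Lh^{s/2}$ for $h\le r$, and by $2\|\phi\|$ for
$h>r$. The integral is then at most
\begin{equation*}
\frac{L^2r^{s-\sigma}}{s-\sigma}+\frac{4\|\phi\|^2r^{-\sigma}}{\sigma}
=\Bigl(\frac1{s-\sigma}+\frac4\sigma\Bigr)
\bigl(L^{1-\theta}\|\phi\|^\theta\bigr)^2.
\end{equation*}
Since also $\|\phi\|\le L^{1-\theta}\|\phi\|^\theta$, we obtain
$\|\phi\|_{H^\sigma}\le CL^{1-\theta}\|\phi\|^\theta$. The embedding
$H^\sigma(M)\hookrightarrow L^\infty(M)$ concludes the proof.
\end{proof}

We can now prove Theorem~\ref{theo:vanish}. We may assume that
$u_0\ne0$ and, because $d\le3$, that $d/2<s\le2$. Fix $\sigma$ and
$\theta$ as in Lemma~\ref{lem:sup}, and let $L=2\|u_0\|_{H^s}+2K$. The
inequality $|e^{-ih\lambda}-1|\le2(h\lambda)^{s/2}$ gives
$\|S(h)u_0-u_0\|\le2h^{s/2}\|u_0\|_{H^s}$. Hence
\begin{equation*}
\|S(h)u(t)-u(t)\|\le Lh^{s/2},\qquad t\ge0,\ h>0.
\end{equation*}
For $h\le1$ this follows from \eqref{eq:key}, and for $h>1$ from
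$2\|u(t)\|\le L$. Lemma~\ref{lem:sup} yields
\begin{equation}\label{eq:sup}
\|u(t)\|_{L^\infty}\le A\|u(t)\|^\theta,\qquad t\ge0,
\end{equation}
with $A=CL^{1-\theta}$. At almost every time at which $u(t)\ne0$,
\eqref{eq:mass} and \eqref{eq:sup} imply
\begin{equation*}
\frac{d}{dt}\|u\|^2\le-2\gamma\frac{\|u\|^2}{\|u\|_{L^\infty}^\alpha}
\le-\frac{2\gamma}{A^\alpha}\|u\|^{2-\alpha\theta},
\quad\text{and so}\quad
\frac{d}{dt}\|u\|^{\alpha\theta}\le-\frac{\alpha\theta\gamma}{A^\alpha}.
\end{equation*}
Suppose that $u(t)\ne0$. On $[0,t]$ we have $\|u\|\ge\|u(t)\|>0$, so
$\|u\|^{\alpha\theta}$ is Lipschitz there. Integrating, we find
$0<\|u_0\|^{\alpha\theta}-\alpha\theta\gamma A^{-\alpha}t$.
Consequently, $u(t)=0$ for every
\begin{equation*}
t\ge T:=\frac{A^\alpha\|u_0\|^{\alpha\theta}}{\alpha\theta\gamma},
\end{equation*}
and Theorem~\ref{theo:vanish} is proved.

\section{Persistence of regularity: proof of Corollary~\ref{cor:persist}}
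\label{sec:persist}

The quotient $|e^{-ih\lambda}-1|/h$ is at most $\lambda$, and tends to
$\lambda$ as $h\to0^+$. Fatou's lemma and \eqref{eq:key} therefore give
\begin{equation*}
\Bigl(\sum_k\lambda_k^2|u_k(t)|^2\Bigr)^{1/2}
\le\liminf_{h\to0^+}\frac{\|S(h)u(t)-u(t)\|}{h}
\le\|\Delta u_0\|+2K,
\end{equation*}
which is the assertion of Corollary~\ref{cor:persist}.

\begin{remark}
Under the original hypotheses of \cite{CaGa11}, one can also bypass
Lemma~\ref{lem:sup}. Theorem~\ref{theo:cauchy} for $s=1$, or
Corollary~\ref{cor:persist} for $s=2$, bounds $\|u(t)\|_{H^s}$
uniformly in time. Then \eqref{eq:sup} follows from the Sobolev
embedding and from H\"older's inequality for series, in the form
$\|u\|_{H^\sigma}\le\|u\|^\theta\|u\|_{H^s}^{1-\theta}$.
\end{remark}

\end{document}
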